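\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{claimnb}[theorem]
\newtheorem{claim}[claimnb]{Claim}
\newenvironment{cproof}{\begin{proof}[Proof of claim.]}{\end{proof}}

\title{Graphs with no rooted $K_{s,t}$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wollan determined how many edges force a $t$-connected graph to have a $K_{2,t}$ minor rooted at $t$ prescribed vertices, and J{\o}rgensen and Kawarabayashi gave bounds for rooted $K_{3,t}$ minors when $t\le 4$. We solve this extremal problem asymptotically for every fixed $s$, and more generally whenever $s=o(t/\log^2t)$. We show that $(t+O(s\log^2t))n$ edges force a $t$-connected graph on $n$ vertices to have a $K_{s,t}$ minor rooted at any $t$ vertices. The leading term is optimal for all $s\ge2$, and the error term cannot be replaced by $o(s\log s)$.
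\end{abstract}

\section{Introduction}

Let $G$ be a graph and let $X$ be a set of $t$ vertices of $G$, called \emph{roots}. An \emph{$(X,s)$-model} in $G$ consists of pairwise disjoint nonempty vertex sets $R_x$ (for $x\in X$) and $B_1,\ldots,B_s$, each inducing a connected subgraph, such that $x\in R_x$ and there is an edge between $R_x$ and $B_j$ for all $x$ and $j$. We call the sets $R_x$ the \emph{root sets} and the sets $B_j$ the \emph{hubs}. Thus an $(X,s)$-model is a $K_{s,t}$ minor whose side of size $t$ is rooted at $X$.

Density alone does not force such a model, since the dense part of $G$ may be cut off from $X$ by fewer than $t$ vertices. One therefore assumes that $G$ is $t$-connected. Let $c(s,t)$ be the infimum of the numbers $c$ such that every sufficiently large $t$-connected graph $G$ with at least $c|V(G)|$ edges has an $(X,s)$-model for every set $X$ of $t$ vertices. The case $s=2$ was settled by Wollan.

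\begin{theorem}[Wollan~\cite{W}]\label{thm:two}
If $G$ is a $t$-connected graph with $n$ vertices and more than $tn-\binom{t+1}2$ edges, then $G$ has an $(X,2)$-model for every set $X$ of $t$ vertices. The bound is best possible.
\end{theorem}

Much less is known when there are more hubs. J{\o}rgensen and Kawarabayashi~\cite{JK} studied the case $s=3$ and obtained bounds for $t\in\{2,3,4\}$; their bound is sharp for $t=2$. We refer to the introduction of Dvo\v{r}\'ak's paper~\cite{Dv} for a recent account of extremal problems for rooted minors and of their use in work on Hadwiger's conjecture.

For larger parameters there is a general theorem. Given a graph $F$, we say that $G$ \emph{has every rooted $F$ minor} if, for every injection $\pi:V(F)\to V(G)$, there is an $F$ minor of $G$ in which the branch set of each vertex $v$ contains $\pi(v)$.

\begin{theorem}[Wollan~\cite{W}]\label{thm:general}
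Let $F$ be a graph on $t$ vertices, and let $c\ge1$ be such that every graph with $n$ vertices and at least $cn$ edges has an $F$ minor. Then every $t$-connected graph with $n$ vertices and at least $(9c+26833t)n$ edges has every rooted $F$ minor.
\end{theorem}

Applied to $K_{s,t}$ with $s$ fixed, this gives a density bound that is linear in $t$, but with a large coefficient and under the assumption of $(s+t)$-connectivity. Our main result is that the true coefficient is $1$, as it is for two hubs. Logarithms are to base $2$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all integers $t\ge2$ and $1\le s\le t$. If $G$ is a $t$-connected graph with $n$ vertices and at least $(t+Cs\log^2t)n$ edges, then $G$ has an $(X,s)$-model for every set $X$ of $t$ vertices.
\end{theorem}

We complement this with two lower bounds.

\begin{theorem}\label{thm:lower}
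Let $2\le s\le t$.
\begin{itemize}
\item[(a)] $c(s,t)\ge t+s-2-\binom{s-1}2/t$.
\item[(b)] If $s$ is sufficiently large and $t\ge s\log s$, then $c(s,t)\ge t+\frac1{50}s\log s$.
\end{itemize}
\end{theorem}

Hence $c(s,t)=(1+o(1))t$ whenever $s\ge2$ and $s=o(t/\log^2t)$. By (b), this formula is already false for $s=\lfloor t/\log t\rfloor$. We do not determine $c(s,t)$ exactly. In particular, we leave open whether $c(s,t)-t$ is bounded when $s\ge3$ is fixed.

Theorem~\ref{thm:main} has the following consequences.

\begin{corollary}\label{cor}
Let $s$, $t$ and $G$ be as in Theorem~\ref{thm:main}.
\begin{itemize}
\item[(a)] If $F$ is a graph on $t$ vertices with a vertex cover of size at most $s$, then $G$ has every rooted $F$ minor.
\item[(b)] If a set of $t$ vertices of $G$ is partitioned into at most $s$ parts, then the parts are contained in pairwise disjoint connected subgraphs of $G$.
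\end{itemize}
\end{corollary}

Part (a) lowers the density in Theorem~\ref{thm:general} to $(1+o(1))t$ for all graphs $F$ with vertex cover number $o(t/\log^2t)$. For two parts, (b) is known with the more precise density $t-1$. This is due to Du, Li, Xie and Yu~\cite{DLXY} when one part has two vertices, and to Tang, Liu and Hong~\cite{TLH} in general. The latter authors note that the question can also be asked for more parts; (b) gives a bound with the same leading term.

Section~\ref{sec:def} fixes our terminology. In Section~\ref{sec:layers} we construct dense graphs with no model and prove Theorem~\ref{thm:lower}. Section~\ref{sec:thick} gives a condition under which hubs can be chosen at random. The main step is in Section~\ref{sec:move}: given a small subgraph of minimum degree slightly above $t$, we move the roots into it, and then within it, until that condition holds. In Section~\ref{sec:small} we find such a subgraph in a minimal counterexample. Theorem~\ref{thm:main} and Corollary~\ref{cor} are deduced in Section~\ref{sec:proof}.

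\section{Basic definitions}\label{sec:def}

Graphs are finite and simple, and parallel edges are suppressed after a contraction. Disjoint paths are vertex-disjoint. A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph. We write $N_G(v)$ for the set of neighbours of a vertex $v$, and $N_G[A]$ for the set of vertices that lie in $A$ or have a neighbour in $A$.

For vertex sets $A$ and $B$, an \emph{$(A,B)$-path} is a path that meets $A$ exactly in its first vertex and $B$ exactly in its last vertex. A vertex of $A\cap B$ is such a path. A set $Z$ \emph{separates} a vertex $v$ from $X$ if $v\notin Z$ and every path from $v$ to $X$ meets $Z$.

Let $X$ be a set of $t$ roots in $G$. A vertex is \emph{anchored} if no set of fewer than $t$ vertices separates it from $X$. Every root is anchored, and if $G$ is $t$-connected then so is every other vertex. By Menger's theorem, an anchored vertex $v\notin X$ is joined to the $t$ roots by $t$ paths that have only $v$ in common.

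We use the following standard strengthening of Menger's theorem; see Perfect~\cite{P} or \cite[Section~3.3]{Di}.

\begin{lemma}\label{lem:perfect}
Suppose that $G$ has $t$ disjoint $(X,U)$-paths. Let $Y_0\subseteq U$ be the set of last vertices of some family of fewer than $t$ disjoint $(X,U)$-paths. Then $G$ has $t$ disjoint $(X,U)$-paths whose set of last vertices contains $Y_0$.
\end{lemma}

The next observation will supply its hypothesis.

\begin{lemma}\label{lem:anchored}
If $|X|=t$ and $U$ is a set of at least $t$ anchored vertices, then $G$ has $t$ disjoint $(X,U)$-paths.
\end{lemma}

\begin{proof}
Otherwise, by Menger's theorem, some set $Z$ with $|Z|<t$ meets all $(X,U)$-paths. The set $U-Z$ is nonempty, and $Z$ separates each of its vertices from $X$, a contradiction.
\end{proof}

An edge between two roots joins two different root sets, so adding such edges does not create an $(X,s)$-model. When we contract an edge with exactly one end in $X$, the new vertex takes the place of that root. If $e$ has at most one end in $X$ and $G/e$ has an $(X,s)$-model, then so does $G$.

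\section{Layered graphs}\label{sec:layers}

Let $1\le m\le t$, and let $J$ be a bipartite graph with sides $U=\{u_1,\ldots,u_m\}$ and $W=\{w_1,\ldots,w_m\}$ that has a perfect matching. For $N\ge1$ we define a graph $G_N$ as follows. Take disjoint cliques $W_0,\ldots,W_N$ of size $m$, called \emph{layers}. For each $i\ge1$, join $W_{i-1}$ to $W_i$ by a copy of $J$ in which $W_{i-1}$ plays the role of $U$. Finally add a set $Z$ of $t-m$ vertices adjacent to all other vertices, and put $X=W_0\cup Z$.

The perfect matchings give $m$ disjoint paths, each meeting every layer. If fewer than $m$ vertices are deleted from $G_N-Z$, one of these paths survives, and every remaining vertex is on it or adjacent to it. Thus $G_N-Z$ is $m$-connected and $G_N$ is $t$-connected. Moreover,
\begin{equation}\label{eq:ratio}
\lim_{N\to\infty}\frac{|E(G_N)|}{|V(G_N)|}
=\frac{m-1}2+\frac{|E(J)|}m+t-m
=t-\frac{m+1}2+\frac{|E(J)|}m .
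\end{equation}

\begin{lemma}\label{lem:layers}
Suppose that $G_N$ has an $(X,s)$-model. Then there are disjoint nonempty sets $A_1,\ldots,A_s\subseteq W$ and a matching of $J$ avoiding these sets, such that every vertex of $U$ not covered by the matching has a neighbour in each $A_j$.
\end{lemma}

\begin{proof}
The hubs, and the root sets $R_x$ with $x\in W_0$, are connected sets of $G_N-Z$. For each hub consider the least index of a layer that it meets, and let $i$ be the largest of these indices. Then $i\ge1$.

Let $x\in W_0$. Since $R_x$ is adjacent to a hub contained in $W_i\cup\cdots\cup W_N$, it meets each of $W_0,\ldots,W_{i-1}$. There are $m$ choices for $x$, so each of these layers consists of exactly one vertex from each such $R_x$. In particular no hub meets these layers, and so every hub meets $W_i$.

Identify $U$ with $W_{i-1}$ and $W$ with $W_i$, and let $A_j=B_j\cap W_i$. Let $u\in W_{i-1}$, say $u\in R_x$. If $R_x$ meets $W_i$, then it contains a neighbour of $u$ in $W_i$, and we match $u$ to such a neighbour. Otherwise $R_x\subseteq W_0\cup\cdots\cup W_{i-1}$, so every edge from $R_x$ to $B_j$ joins $u$ to $A_j$.
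\end{proof}

Part (b) of Theorem~\ref{thm:lower} uses a random choice of $J$, in the spirit of the lower bounds for unrooted clique minors~\cite{K}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) Let $m=t$, and join $u_i$ to $w_j$ when $j\le i+s-2$. Then $J$ has a perfect matching and
\[
|E(J)|=\binom{t+1}2+(s-2)t-\binom{s-1}2 .
\]
Suppose that there are sets and a matching as in Lemma~\ref{lem:layers}. If $u_1,\ldots,u_{i-1}$ are covered, then their partners are neighbours of $u_i$, and $u_i$ has at most $s-1$ other neighbours. So $u_i$ cannot have a neighbour in each $A_j$, and is covered too. By induction the matching is perfect, which is impossible since it avoids $A_1$. Thus no $G_N$ has an $(X,s)$-model, and (a) follows from \eqref{eq:ratio}.

(b) Let $m=\lfloor\frac18s\log s\rfloor\le t$, and include each possible edge in $J$ independently with probability $3/4$. By Chernoff's bound, $J$ has minimum degree at least $2m/3$ with probability tending to $1$ as $s\to\infty$. In that case $J$ has a perfect matching, by Hall's theorem.

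Suppose that the conclusion of Lemma~\ref{lem:layers} holds, and put $a=|A_1|+\cdots+|A_s|$. At least $a$ vertices of $U$ are uncovered, so there is a set $U'\subseteq U$ of $a$ vertices, each with a neighbour in every $A_j$. For a given $a$ there are at most $(m^2s)^a$ choices of $U',A_1,\ldots,A_s$. Fix one. At least $s/2$ of the sets $A_j$ have size at most $2m/s\le\frac14\log s$, and a given vertex of $U$ has no neighbour in such a set with probability at least $s^{-1/2}$. These events are independent. Hence the conclusion of Lemma~\ref{lem:layers} holds with probability at most
\[
\sum_{a\ge s}\bigl(m^2s\,e^{-\sqrt s/2}\bigr)^a,
\]
which tends to $0$. For large $s$ we may therefore choose $J$ with minimum degree at least $2m/3$ so that no $G_N$ has an $(X,s)$-model. By \eqref{eq:ratio},
\[
c(s,t)\ge t+\frac m6-\frac12\ge t+\frac{s\log s}{50}.\qedhere
\]
\end{proof}

\section{Thick graphs}\label{sec:thick}

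We say that a graph is \emph{$M$-thick} if, whenever its vertex set is partitioned into two parts of size at least $M$, one of the parts contains $M$ vertices that each have at least $M$ neighbours in the other part.

The next lemma will produce the hubs. Its proof samples vertices in rounds and reduces the number of components in each round, a method used for connected dominating sets by Censor-Hillel, Ghaffari and Kuhn~\cite{CGK}.

\begin{lemma}\label{lem:thick}
Let $s$ and $\ell$ be positive integers and let $M=24s\ell$. Let $Q$ be a nonempty $M$-thick graph of minimum degree at least $2M$, and let $\mathcal N$ be a family of subsets of $V(Q)$, each of size at least $M$. If $|V(Q)|+|\mathcal N|\le2^\ell$, then $Q$ has $s$ disjoint connected sets, each of which meets every member of $\mathcal N$.
\end{lemma}

\begin{proof}
Note that $2s<|V(Q)|\le2^\ell$. Put $q=1/(12s\ell)$, so that $qM=2$. Give every vertex of $Q$, independently, one label $(i,j)$ with $1\le i\le s$ and $0\le j\le6\ell$. Each label $(i,0)$ has probability $1/(2s)$ and each other label has probability $q$; these probabilities sum to $1$.

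Fix $i$, and let $V_j$ be the set of vertices with a label $(i,j')$ such that $j'\le j$. Let $\mathcal E$ be the event that $V_0$ meets every member of $\mathcal N$ and every set $N_Q(v)$. The probability that $\mathcal E$ fails is at most
\[
2^\ell e^{-M/(2s)}=2^\ell e^{-12\ell}\le2^{-2\ell}.
\]
Let $c_j$ be the number of components of $Q[V_j]$. If $\mathcal E$ holds and $j\ge1$, then every component of $Q[V_j]$ contains a component of $Q[V_{j-1}]$.

\begin{claim}\label{cl:round}
Let $j\ge1$, and condition on any outcome of $V_0,\ldots,V_{j-1}$ for which $\mathcal E$ holds. Then the expected value of $c_j-1$ is at most $\frac23(c_{j-1}-1)$.
\end{claim}

\begin{cproof}
If $c_{j-1}=1$ then $c_j=1$, so assume that $c_{j-1}\ge2$. Under the conditioning, the vertices belong to $V_j$ independently, each with probability at least $q$.

Let $D$ be the vertex set of a component of $Q[V_{j-1}]$. Say that $D$ \emph{merges} if $Q[V_j]$ has a path from $D$ to $V_{j-1}-D$. Put $A=N_Q[D]$ and $A'=N_Q[V_{j-1}-D]$. Both sets have more than $2M$ vertices, and $A\cup A'=V(Q)$ by $\mathcal E$.

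Suppose first that $|A\cap A'|\ge M$. If any vertex of $A\cap A'$ belongs to $V_j$, then $D$ merges. So $D$ fails to merge with probability at most $(1-q)^M\le e^{-2}$.

Now suppose that $|A\cap A'|<M$. Then $B=V(Q)-A=A'-A$ has more than $M$ vertices. Since $Q$ is $M$-thick, one of $A$ and $B$ contains $M$ vertices that each have at least $M$ neighbours in the other. Expose these $M$ vertices first. The probability that none of them is in $V_j$ is at most $e^{-2}$. If one of them is in $V_j$, choose such a vertex; the probability that none of its neighbours in the other part is in $V_j$ is again at most $e^{-2}$. An edge of $Q[V_j]$ between $A$ and $B$ makes $D$ merge, because $B\subseteq A'$. So $D$ fails to merge with probability at most $2e^{-2}<1/3$.

Let $f$ be the number of components that do not merge. Then $c_j\le f+(c_{j-1}-f)/2$, and the expected value of $f$ is at most $c_{j-1}/3$. Hence the expected value of $c_j$ is at most $\frac23c_{j-1}$, and the claim follows.
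\end{cproof}

By Claim~\ref{cl:round} and Markov's inequality, the probability that $\mathcal E$ holds and $c_{6\ell}\ge2$ is at most $2^\ell(2/3)^{6\ell}\le2^{-2\ell}$. Thus, except with probability at most $2\cdot2^{-2\ell}$, the set $V_{6\ell}$ is connected and meets every member of $\mathcal N$. As $2s\cdot2^{-2\ell}<1$, some labelling has this property for all $s$ values of $i$. The resulting sets are disjoint.
\end{proof}

\section{Moving the roots}\label{sec:move}

Suppose that the roots have been linked to a subgraph $L$ of minimum degree a little larger than $t$. The unused part of $L$ need not be thick, and the end of a path may have few neighbours in it. We repair these defects by discarding vertices and moving the ends of the paths. There may be many such steps, and each can lower the degrees of the remaining vertices. We control the accumulated loss by exponential weights, as in the Erd\H{o}s--Selfridge argument~\cite{ES}. The rule of removing the vertex that has suffered most is familiar from the cup game~\cite{DS}.

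\begin{lemma}\label{lem:move}
Let $s$, $t$ and $\ell$ be positive integers and let $X$ be a set of $t$ roots in a graph $G$. Suppose that $G$ has a nonempty subgraph $L$ with at most $2^\ell$ vertices and minimum degree at least $t+60s\ell^2$, all of whose vertices are anchored. Then $G$ has an $(X,s)$-model.
\end{lemma}

\begin{proof}
Put $M=24s\ell$. Since $2^\ell>60$, we have $\ell\ge6$. In this proof, neighbours are always taken in $L$, while paths are taken in $G$.

A \emph{position} is a pair $(K,Y)$ of disjoint subsets of $V(L)$ such that $K\ne\emptyset$ and $Y$ is the set of last vertices of $t$ disjoint $(X,K\cup Y)$-paths. These paths cover $X$ and avoid $K$. The \emph{loss} of a vertex $v\in K$ is the number $b(v)$ of its neighbours outside $K\cup Y$, and its \emph{weight} is
\[
w(v)=2^{b(v)/(2M)}.
\]
For $A\subseteq K$ we write $w(A)=\sum_{v\in A}w(v)$. The position is \emph{light} if $w(K)\le2^\ell$.

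By Lemma~\ref{lem:anchored} there is a position with $K\cup Y=V(L)$. All its weights are $1$, so it is light. Choose a light position $(K,Y)$ with $|K|$ minimum, and let $\mathcal P$ be a corresponding family of paths.

\begin{claim}\label{cl:degree}
$L[K]$ has minimum degree at least $2M$. In particular, $|K|>2M$.
\end{claim}

\begin{cproof}
For $v\in K$ we have $w(v)\le2^\ell$, and so $b(v)\le2M\ell=48s\ell^2$. At most $t$ neighbours of $v$ lie in $Y$. Hence $v$ has at least $12s\ell^2\ge2M$ neighbours in $K$.
\end{cproof}

\begin{claim}\label{cl:roots}
Every vertex of $Y$ has at least $M$ neighbours in $K$.
\end{claim}

\begin{cproof}
Suppose that $y\in Y$ has fewer, and put $U=(K\cup Y)-\{y\}$.

First assume that $y$ has no neighbour in $K$. The paths of $\mathcal P$ that do not end at $y$ are $t-1$ disjoint $(X,U)$-paths. By Lemmas~\ref{lem:anchored} and~\ref{lem:perfect}, there are $t$ disjoint $(X,U)$-paths whose set of last vertices is $Y'=(Y-\{y\})\cup\{v\}$ for some $v\in K$. Then $(K-\{v\},Y')$ is a position. No loss has changed, so this position is light, contradicting the choice of $(K,Y)$.

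So $y$ has a neighbour in $K$. Let $v$ be one of maximum weight, and extend the path of $\mathcal P$ that ends at $y$ by the edge $yv$. This shows that $(K-\{v\},(Y-\{y\})\cup\{v\})$ is a position. The loss of every other neighbour of $y$ in $K$ increases by one, and the remaining losses are unchanged. Since $2^z\le1+z$ for $0\le z\le1$, the new total weight is at most
\[
w(K)-w(v)+M\bigl(2^{1/(2M)}-1\bigr)w(v)\le w(K)-\tfrac12w(v).
\]
The new position is light, again a contradiction.
\end{cproof}

\begin{claim}\label{cl:thick}
$L[K]$ is $M$-thick.
\end{claim}

\begin{cproof}
Otherwise $K$ has a partition into sets $A$ and $B$ of size at least $M$, such that in each of them fewer than $M$ vertices have at least $M$ neighbours in the other. By symmetry assume that $w(A)\le w(K)/2$. Let $Z$ be the set of vertices of $A$ with at least $M$ neighbours in $B$. Then $|Z|<M$, so $A-Z$ is nonempty and $(A-Z,Y)$ is a position.

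A vertex of $A-Z$ has fewer than $M$ neighbours in $B$ and fewer than $M$ in $Z$. Its loss therefore increases by less than $2M$, and its weight at most doubles. The new total weight is at most $2w(A)\le w(K)$, contradicting the choice of $(K,Y)$.
\end{cproof}

Let $\mathcal N=\{N_L(y)\cap K: y\in Y\}$. Then $|K|+|\mathcal N|\le|V(L)|\le2^\ell$. By Claims~\ref{cl:degree}--\ref{cl:thick}, Lemma~\ref{lem:thick} applies to $L[K]$ and $\mathcal N$. It gives $s$ disjoint connected subsets of $K$, each containing a neighbour of every vertex of $Y$. With these sets as hubs and the vertex sets of the paths of $\mathcal P$ as root sets, we obtain an $(X,s)$-model.
\end{proof}

The following example is not needed later. It shows that the dependence on $\ell$ cannot be removed from Lemma~\ref{lem:move}.

\begin{lemma}
For every $p\ge1$ and $t=2^{p+1}-2$, there is a $t$-connected graph with fewer than $2^{p+2}$ vertices and minimum degree at least $t+p$ that has no $(X,5)$-model for some set $X$ of $t$ vertices.
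\end{lemma}

\begin{proof}
Let $m=2^p$. For $i=1,2$, let $K_i$ be the set of $m$ leaves and $X_i$ the set of $m-1$ internal nodes of a complete binary tree, the two trees being disjoint. Form a graph on these four sets as follows. Make $K_1$, $K_2$ and $X=X_1\cup X_2$ cliques, and join each vertex of $K_i$ to its $p$ ancestors in $X_i$ and to all of $X_{3-i}$. The order and minimum degree are as stated.

A nonempty set $S\subseteq K_i$ has at least $|S|-1$ ancestors, and hence at least $(m-|S|)+(|S|-1)+(m-1)=t$ neighbours outside $S$. Since $X$ is a clique of size $t$, it follows that the graph is $t$-connected.

In an $(X,5)$-model, three hubs lie in the same set $K_i$, say in $K_1$. We show by induction up the tree that, for $x\in X_1$, the set $R_x$ contains a leaf below $x$. If there are $j$ leaves below $x$, then $x$ has $j-2$ proper descendants in $X_1$, and their root sets contain at least $j-2$ of these leaves. So $x$ is adjacent to at most two hubs in $K_1$. Therefore $R_x$ meets $K_1$, and being connected it contains a leaf below $x$. Now at least $m-1$ vertices of $K_1$ lie in root sets, leaving no room for three hubs.
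\end{proof}

\section{Finding a small dense subgraph}\label{sec:small}

We obtain the subgraph $L$ as the neighbourhood of a vertex in a minimal counterexample. This method goes back to Mader~\cite{M}; rooted versions of it were developed by Thomas and Wollan~\cite{TW} and by Wollan~\cite{W}. We count edges only in a specified subgraph, and use the rest of the graph to connect this subgraph to the roots.

Let $X$ be a set of roots in $G$, and let $H$ be a subgraph of $G$ with $X\subseteq V(H)$. Write $n(H)=|V(H)-X|$, and let $\rho(H)$ be the number of edges of $H$ with an end outside $X$. The triple $(G,X,H)$ is \emph{$\lambda$-dense} if every vertex of $H$ is anchored in $G$ and $\rho(H)>\lambda\,n(H)$.

\begin{lemma}\label{lem:dense}
Let $s$, $t$, $\ell$ and $\lambda$ be positive integers such that $\lambda\ge t+60s\ell^2$ and $2\lambda+2\le2^\ell$. If $(G,X,H)$ is $\lambda$-dense and $|X|=t$, then $G$ has an $(X,s)$-model.
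\end{lemma}

\begin{proof}
Choose a counterexample with $|V(G)|$ minimum and, subject to this, with $n(H)+\rho(H)$ minimum. Adding edges between roots changes none of these numbers and creates no model. So we may assume that $X$ is a clique of both $G$ and $H$.

\begin{claim}\label{cl:heavy}
We have $\rho(H)=\lambda\,n(H)+1$. Moreover, every nonempty set $A\subseteq V(H)-X$ is incident with more than $\lambda|A|$ edges of $H$.
\end{claim}

\begin{cproof}
If the first statement fails, delete from $H$ an edge with an end outside $X$. If the second fails, delete $A$ from $H$. In both cases $G$ is unchanged and the triple remains $\lambda$-dense, contrary to its choice.
\end{cproof}

\begin{claim}\label{cl:cut}
If $Z\subseteq V(G)$, $|Z|\le t$ and $Z\ne X$, then $Z$ does not separate any vertex of $H$ from $X$.
\end{claim}

\begin{cproof}
Suppose that $Z$ separates $v\in V(H)$ from $X$. Let $A$ be the vertex set of the component of $G-Z$ containing $v$, so that $A\cap X=\emptyset$. Since $v$ is anchored, there are $t$ paths from $v$ to the roots with only $v$ in common. Each meets $Z$. Hence $|Z|=t$, and each path meets $Z$ exactly once. Their subpaths from $Z$ to $X$ form a family $\mathcal P$ of $t$ disjoint paths that avoid $A$.

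Let $G'=G[A\cup Z]$, with set of roots $Z$. Let $H'$ be obtained from $H[V(H)\cap(A\cup Z)]$ by adding the missing vertices of $Z$ as isolated vertices. Every path of $G$ from $A$ to $X$ begins with a path of $G'$ from $A$ to $Z$. So every vertex of $H'$ is anchored in $G'$. By Claim~\ref{cl:heavy}, applied to $A\cap V(H)$, the triple $(G',Z,H')$ is $\lambda$-dense.

As $|Z|=t$ and $Z\ne X$, some vertex of $X$ is not in $G'$. By minimality, $G'$ has a $(Z,s)$-model. Extending its root sets along $\mathcal P$ gives an $(X,s)$-model in $G$, a contradiction.
\end{cproof}

\begin{claim}\label{cl:triangles}
If $uv\in E(H)$ and $v\notin X$, then $u$ and $v$ have at least $\lambda$ common neighbours in $H$.
\end{claim}

\begin{cproof}
Let $G'$ and $H'$ be obtained from $G$ and $H$ by contracting $uv$ to a vertex $z$. We first check that every vertex of $H'$ is anchored in $G'$. Suppose that a set $Z'$ with $|Z'|<t$ separates $y\in V(H')$ from the roots in $G'$. If $z\notin Z'$, then in $G$ the set $Z'$ separates $y$ (or $v$, when $y=z$) from $X$. This is impossible, since the vertices of $H$ are anchored. If $z\in Z'$, then $Z=(Z'-\{z\})\cup\{u,v\}$ separates $y$ from $X$ in $G$. Here $|Z|\le t$, and $Z\ne X$ because $v\notin X$. This contradicts Claim~\ref{cl:cut}.

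The graph $G'$ is smaller than $G$ and has no $(X,s)$-model. So $(G',X,H')$ is not $\lambda$-dense, which means that $\rho(H')\le\lambda(n(H)-1)$. Let $c$ be the number of common neighbours of $u$ and $v$ in $H$. The contraction removes exactly $c+1$ edges, and the roots form a clique in both $H$ and $H'$. Thus, by Claim~\ref{cl:heavy},
\[
\rho(H')=\rho(H)-c-1=\lambda\,n(H)-c.
\]
It follows that $c\ge\lambda$.
\end{cproof}

Since $\rho(H)>0$, we have $n(H)\ge1$. The degrees in $H$ of the vertices of $V(H)-X$ sum to at most $2\rho(H)=2\lambda\,n(H)+2$. So some $v\in V(H)-X$ has degree at most $2\lambda+2\le2^\ell$ in $H$. Let $L=H[N_H(v)]$. This graph is nonempty by Claim~\ref{cl:heavy}, and it has minimum degree at least $\lambda\ge t+60s\ell^2$ by Claim~\ref{cl:triangles}. All its vertices are anchored. Lemma~\ref{lem:move} now gives an $(X,s)$-model in $G$, a contradiction.
\end{proof}

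\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
We take $C=2^{15}$, with no attempt at optimisation. Put
\[
\lambda=\lfloor t+Cs\log^2t\rfloor
\qquad\text{and}\qquad
\ell=\lceil\log(2\lambda+2)\rceil .
\]
Since $s\le t$ and $1\le\log t\le t$, we have $2\lambda+2\le4Ct^3$. Hence $\ell\le18+3\log t\le21\log t$, and
\[
t+60s\ell^2\le t+26460\,s\log^2t\le\lambda .
\]

Let $X$ be a set of $t$ vertices of $G$. Every vertex is anchored, because $G$ is $t$-connected. Moreover,
\[
\rho(G)\ge\lambda n-\binom t2>\lambda(n-t).
\]
Thus $(G,X,G)$ is $\lambda$-dense, and $G$ has an $(X,s)$-model by Lemma~\ref{lem:dense}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor}}]
In both parts, let $X$ be the prescribed set of $t$ vertices and take an $(X,s)$-model.

For (a), let $v_1,\ldots,v_r$ be a vertex cover of $F$ with $r\le s$, and let $\pi:V(F)\to X$ be the given bijection. Use $R_{\pi(v_j)}\cup B_j$ as the branch set of $v_j$, and $R_{\pi(v)}$ as the branch set of every other vertex $v$. These sets are disjoint and connected, and the branch set of each $v_j$ is adjacent to all the others.

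For (b), let $X_1,\ldots,X_r$ be the parts. The sets $B_j\cup\bigcup_{x\in X_j}R_x$, for $1\le j\le r$, are disjoint and connected, and the $j$th of them contains $X_j$.
\end{proof}

\end{document}
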